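# Four Channel Kondo Effect and Intermediate Fixed Points of a Magnetic Impurity in Interacting Carbon Nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin 1/2 on the axis of a metallic zigzag nanotube is studied with the Coulomb interaction of the conduction electrons included. For Luttinger parameter $K<3/7$, which covers the measured values, symmetry alone stabilizes a four channel Kondo fixed point. The local density of states vanishes as $|\omega|^{(1/K-1)/4}$, the conductance vanishes as $T^{1/(2K)-7/6}$, and the susceptibility diverges as $T^{-1/3}$. Just above $K=3/7$ and just below $K=1$ we find stable fixed points with universal, $K$ dependent conductance and entropy, which we calculate in controlled expansions. A sum rule indicates that they form one line joining the four channel Kondo effect to the two channel one.

## INTRODUCTION

A metallic nanotube has two valleys at the Fermi energy. Harigaya (1) proposed that they overscreen a magnetic impurity, giving the square root singularities of the two channel Kondo effect. He left the extension to Luttinger liquid conduction bands open. Adatoms on the wall were later found to give ordinary Kondo screening (2). Two channel behavior was proposed for atoms inside the tube (3,4), where symmetry can protect the valley degeneracy. All these works treat the conduction electrons as free, whereas a nanotube is a Luttinger liquid (5) with $K\simeq0.2$–$0.3$ (6).

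With interactions, Fabrizio and Gogolin (7) showed that the two halves of a cut wire can act as Kondo channels. Kim, Sierra and Kallin (8) applied this idea to a nanotube dot with one coupled channel on each side. They obtained two channel behavior for $K<1/3$ and equal couplings. Studies with several interacting channels list candidate fixed points (9). Lines of intermediate fixed points are known in the different setting of charge Kondo circuits (10).

In this paper we keep both valleys, both halves of the tube and the interaction. We determine the stable fixed point exactly for $K<3/7$, and by expansion at both ends of the range $3/7<K<1$. The methods are bosonization, boundary conformal field theory and conformal perturbation theory.

## MODEL AND GENERAL FORMULAS

We take a $(3n,0)$ tube doped away from neutrality, with a spin $\mathbf S$ of size 1/2 on its axis in a mirror plane. There are three spatial symmetries:

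- The rotation by $2\pi/3n$ multiplies the valleys by $e^{\pm2\pi i/3}$.
- A mirror containing the axis exchanges the valleys.
- The perpendicular mirror exchanges the two halves of the tube.

Backscattering by the impurity potential is relevant for $K<1$ (5,11), so we start from a tube cut in two. Let $\psi$ be the eight component electron field at the two ends. The Pauli matrices $\sigma_a$, $\nu_a$ and $\ell_a$ act on spin, valley and half. Only $1$ and $\ell_x$ commute with all three symmetries, so the general spin isotropic bilinear coupling is

$$H=H_0+\mathbf S\cdot\psi^\dagger\boldsymbol\sigma\,(J+J'\ell_x)\psi+\psi^\dagger(V_0+t\,\ell_x)\psi. \tag{1}$$

Here $H_0$ describes two semi-infinite Luttinger liquids in which only the total charge mode interacts (5). The couplings are weak and $J>0$. We set $\hbar=k_B=1$.

At the end of half $m$, the electron is $e^{i\phi_m/2\sqrt K}$ times a neutral field of dimension 3/8, with $\langle\phi_m(\tau)\phi_m(0)\rangle=-\ln|\tau|$. The $J$ term does not contain $\phi_m$, and $V_0$ is removed by shifting $\phi_1+\phi_2$. Let $A_i$ transfer $s_i$ electrons between the halves, and write $\tau_{ij}=\tau_i-\tau_j$. For $J'=t=0$ and any $J$,

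$$\Big\langle\prod_iA_i(\tau_i)\Big\rangle_K=\Big\langle\prod_iA_i(\tau_i)\Big\rangle_{K=1}\prod_{i<j}|\tau_{ij}|^{2\kappa s_is_j},\qquad \kappa=\frac14\Big(\frac1K-1\Big). \tag{2}$$

Thus the interaction raises a scaling dimension by $\kappa s^2$.

Next we relate the entropy to the conductance. Let $\ln g$ be the residual entropy relative to the cut tube without the spin. Let $G$ be the Kubo conductance of the infinite tube in units of $e^2/h$, so that a clean tube has $G=4K$.

Expand the partition function $Z$ to all orders in $J'$ and $t$, and put $I_n=\sum_is_ie^{i\omega_n\tau_i}$ with $\omega_n=2\pi nT$. At temperature $T$ the extra factor in Eq. (2) is that of an ohmic environment (12):

$$\exp\Big[-\kappa\sum_{n\ge1}f(\omega_n)|I_n|^2/n\Big],$$

where $f$ is a smooth cutoff with $f(0)=1$. The Kubo formula reads $\langle|I_n|^2\rangle=nG(i\omega_n)$. Therefore

$$\frac{\partial\ln Z}{\partial\kappa}=-\sum_{n\ge1}f(\omega_n)G(i\omega_n)=-\frac1{2\pi T}\int_0^\infty fG\,d\omega+\frac{G^*}2+o(1)$$

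by the Euler–Maclaurin formula, with $G^*$ the fixed point conductance. The integral belongs to the ground state energy. Along any line of stable fixed points we obtain

$$\frac{d\ln g}{d\kappa}=\frac{G^*}{2}. \tag{3}$$

This is a case of the known dependence of $g$ on bulk couplings (13). For the clean tube it gives the known value $g=K^{-1/2}$.

The ground state is not a local Fermi liquid for any $K\le1$. Indeed, Eq. (1) conserves valley isospin. Each electron has spin 1/2 and isospin 1/2, while the impurity has only spin. So total spin plus total isospin is half an odd integer in every state. For a potential scatterer this sum is an integer, unless a degenerate multiplet is left decoupled, and that requires $g\ge2$. But the flow starts at $g=2$ with $J$ marginally relevant, and the $g$ theorem (14) gives $g<2$.

## FOUR CHANNEL FIXED POINT

At $J'=t=0$ the two valleys of the two halves are four equivalent channels. We use the following results for $k$ channels (14,15).

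- The degeneracy is $g=2\cos[\pi/(k+2)]$.
- A spin $j$ primary has spin dimension $j(j+1)/(k+2)$.
- Boundary operators arise by fusing the spin label of each free fermion tower twice with 1/2.
- A spin $j$ bulk field is reflected with amplitude $R_j=\cos[(2j+1)\pi/(k+2)]/\cos[\pi/(k+2)]$.

For $k=4$ we have $g=\sqrt3$ and $R_1=0$. The charge neutral towers of $SU(2)_4\times SU(4)_2$ are $(0,\mathbf1)$, $(1,\mathbf{15})$ and $(2,\mathbf{20'})$, with channel dimensions $0$, $2/3$ and $1$. Double fusion gives the following primaries, where subscripts are dimensions at $K=1$:

$$(0,\mathbf1)_0,\ \ (1,\mathbf1)_{1/3},\ \ (0,\mathbf{15})_{2/3},\ \ 2\times(1,\mathbf{15})_1,\ \ (1,\mathbf{20'})_{4/3},\ \ (2,\mathbf{15})_{5/3},\ \ (2,\mathbf{20'})_2. \tag{4}$$

The impurity spin becomes the field $\Phi=(1,\mathbf1)$. Its first descendant is an irrelevant singlet of dimension 4/3.

The only nontrivial spin singlets of dimension at most 1 are $(0,\mathbf{15})$ and the charge and channel currents. Since $\kappa\ge0$, nothing else can be relevant or marginal. The symmetries leave three of these operators:

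- the charge current, which only changes $V_0$;
- the $\ell_x$ current, of dimension $1+\kappa$;
- the $\ell_x$ component $O$ of $(0,\mathbf{15})$, which has $s=\pm1$.

The dimension of $O$ is

$$\Delta=\frac23+\kappa=\frac5{12}+\frac1{4K}. \tag{5}$$

Therefore **the four channel fixed point is stable without tuning for $K<3/7$**, and unstable for $K>3/7$.

The same criterion holds for metallic chiral tubes $(n_1,n_2)$ with $(n_1-n_2)/\gcd(n_1,n_2)$ not divisible by 3, if the impurity also lies on a twofold axis. There the rotation, the twofold axis $\ell_x\nu_x$ and time reversal allow only $\ell_x$ and $\nu_z\ell_y$. Both have $s=\pm1$.

## INTERMEDIATE FIXED POINT NEAR $K=3/7$

We add $\lambda\int O\,d\tau$ to the action and put $\epsilon=1-\Delta=7/12-1/4K$. Odd correlations of $O$ vanish by charge conservation in each half. The flow is thus controlled by the four point function, which we first find at $K=1$.

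Let $O^a$ be the unit normalized $\ell_a$ components of $(0,\mathbf{15})$. They are primaries of $SU(4)_2$ alone. Since $\mathbf{15}\times\mathbf{15}=\mathbf1+\mathbf{15}+\mathbf{20'}$ at level 2, there are three conformal blocks.

We obtain the blocks from the conformal embedding $SU(4)_2=SO(6)_2\subset SU(6)_1$. A similar representation was used in Ref. (16). The $\mathbf{15}$ becomes the antisymmetric tensor of $SU(6)$ or its conjugate. The three $O^a$ correspond to weights with inner products $\delta_{ab}+1/3$, that is, to free fermions times an abelian factor with exponent 1/3.

For $\tau_1>\dots>\tau_4$ define $p=\tau_{12}\tau_{34}$, $q=\tau_{14}\tau_{23}$ and $r=\tau_{13}\tau_{24}=p+q$. The three ways of placing two tensors and two conjugates give

$$\begin{aligned}
B_1&=(r/pq)^{1/3}\,(\delta_{ab}\delta_{cd}/p+\delta_{ad}\delta_{bc}/q),\\
B_2&=(q/pr)^{1/3}\,(\delta_{ab}\delta_{cd}/p-\delta_{ac}\delta_{bd}/r),\\
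B_3&=(p/qr)^{1/3}\,(\delta_{ad}\delta_{bc}/q-\delta_{ac}\delta_{bd}/r).
\end{aligned}$$

These are independent, so $\langle O^aO^bO^cO^d\rangle=\sum_ia_iB_i$. The identity terms at $p\to0$ and $q\to0$ require $a_1+a_2=a_1+a_3=1$.

The term of order $p^{-1/3}$ describes the exchange of dimension 1 operators. Its part symmetric and traceless in $a,b$ is proportional to $a_1-a_2$. By Eq. (4), the only spin singlets of dimension 1 are currents, which have no such part. Hence $a_1=a_2=a_3=1/2$.

Now write $O=(O^++O^-)/\sqrt2$, where $O^\pm=(O^x\pm iO^y)/\sqrt2$ have $s=\pm1$. We multiply each of the six neutral orderings by its factor from Eq. (2). For every $K$ this gives

$$\begin{aligned}\langle OOOO\rangle=\tfrac14(pqr)^{-2\Delta}\big[\,&r^{1/K}(r^{5/3}+p^{5/3}+q^{5/3})+q^{1/K}(r^{5/3}+q^{5/3}-p^{5/3})\\&+p^{1/K}(r^{5/3}+p^{5/3}-q^{5/3})\big].\end{aligned} \tag{6}$$

At $K=3/7$ we use $p^4+q^4+r^4=2(p^2q^2+q^2r^2+r^2p^2)$ and subtract the disconnected part $p^{-2}+q^{-2}+r^{-2}$. With $x=p/r$ and $w(x)=x^{1/3}+x^{-1/3}-2$, the remainder is $C(x)/r^2$, where

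$$C(x)=\frac14\Big[\frac{w(1-x)}{x^2}+\frac{w(x)}{(1-x)^2}-w\Big(\frac x{1-x}\Big)-4\Big].$$

This function is integrable. Three time ordered insertions of $O$ therefore change $\lambda$ by $\lambda^3\int_0^1C\,dx$ per logarithmic interval $dl$ of their overall size. We need the integrals

$$\int_0^1\frac{w(x)\,dx}{(1-x)^2}=1-\frac\pi{3\sqrt3},\qquad\int_0^1w\Big(\frac x{1-x}\Big)dx=\frac{4\pi}{3\sqrt3}-2.$$

They give

$$\frac{d\lambda}{dl}=\epsilon\lambda-\frac{\pi}{2\sqrt3}\lambda^3+\dots,\qquad\lambda_*^2=\frac{2\sqrt3}\pi\,\epsilon. \tag{7}$$

The fixed point $\lambda_*$ is stable, and its leading irrelevant dimension is $1+2\epsilon$. The same integral occurs in the Majorana junction of Ref. (17). That fixed point has an unstable direction, which has no counterpart among the operators allowed here.

To second order, $\langle|I_n|^2\rangle=(\lambda^2/T)\int d\tau\,(1-\cos\omega_n\tau)/\tau^2$, so $G=2\pi^2\lambda^2$. With Eqs. (3) and (7) we find

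$$G^*=4\sqrt3\,\pi\epsilon+O(\epsilon^2),\qquad\ln g=\ln\sqrt3-\sqrt3\,\pi\epsilon^2+O(\epsilon^3). \tag{8}$$

We also need the dimension $\Delta_s$ of the spin. The fields $\Phi$ and $O$ belong to commuting current algebras. Their mixed four point function is thus the product of the two point functions, times a real constant $c$ when the fields alternate in time.

This constant is the overlap of the unit vectors $\Phi O$ and $O\Phi$ in the two dimensional space of $(1,\mathbf{15})$ operators. The incoming and outgoing fields $\psi^\dagger\sigma_a\ell_x\psi$ form an orthonormal basis of that space, because $R_1=0$.

The correlation of the incoming field at $z$ with $\Phi(\tau_1)O(\tau_2)$ is proportional to $(z-\tau_1)^{-2/3}(z-\tau_2)^{-4/3}$. Moving $z$ past $\tau_1$ turns its overlap with $\Phi O$ into its overlap with $O\Phi$, and produces the phase $e^{-2\pi i/3}$. The outgoing field produces the conjugate phase. Summing over the basis and taking the real part gives $c=\cos(2\pi/3)=-1/2$.

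At order $\lambda^2$, one $O$ lies inside the interval between the two spins and the other lies outside. The spin correlation is multiplied by $1+2(c-1)\lambda^2\ln\tau$. Hence

$$\Delta_s=\frac13+(1-c)\lambda_*^2=\frac13+\frac{3\sqrt3}\pi\,\epsilon+O(\epsilon^2). \tag{9}$$

## INTERMEDIATE FIXED POINT NEAR $K=1$

At $K=1$ and $J'\ne0$, the even and odd combinations of the halves have different exchange couplings. The stronger one, $e$, reaches the two channel fixed point with $g=\sqrt2$. The other one, $o$, decouples (18).

The valley symmetries forbid the dimension 1/2 channel field and the valley currents. The perpendicular mirror forbids bilinears that mix $e$ and $o$. Apart from $V_0$, only one marginal coupling remains. It is the relative reflection phase $\delta$ of the charge modes of $e$ and $o$, which vanishes at $t=0$.

We rescale all velocities to 1, which does not affect the boundary problem. The interaction is then the bulk term $-(\mu/2\pi)\int d^2z\,\mathcal I\bar{\mathcal I}$ on the half plane $y={\rm Im}\,z>0$. Here $\mathcal I$ and $\bar{\mathcal I}$ are the unit normalized incoming and outgoing currents of the charge difference between the halves. The $SU(2)_4$ algebra that mixes $e$ and $o$ gives (19)

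$$\mathcal I=\frac{\psi_e^\dagger\psi_o+{\rm h.c.}}{2\sqrt2}=\frac{\Psi e^{i\varphi/\sqrt2}+{\rm h.c.}}{\sqrt2}.$$

The boson $\varphi$ is the relative charge mode of $e$ and $o$, and $\Psi$ is the $Z_4$ parafermion of dimension 3/4.

The neutral sector of each of $e$ and $o$ consists of six Majorana fields $\xi^a$. The two channel boundary condition reverses the three spin fields $\xi_e^{1,2,3}$ (20). Put $\xi_e^a+i\xi_o^a\propto e^{i\theta_a}$.

The neutral part of $\psi_e^\dagger\psi_o$ is an $SO(12)$ spinor. Its only singlets under the diagonal $SO(6)$ are $\exp(\pm\frac i2\sum_a\theta_a)$. The boundary reverses $\theta_{1,2,3}$. So the incoming and outgoing $\Psi$ are built respectively from

$$X=\theta_1+\dots+\theta_6,\qquad Y=-\theta_1-\theta_2-\theta_3+\theta_4+\theta_5+\theta_6.$$

These two bosons are independent. Only the identity term in the product of the incoming parafermions can therefore contribute to a correlation function.

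Every current correlation is thus a sum of products of three factors: an incoming parafermion correlation, an outgoing one, and a Gaussian $\varphi$ correlation. Each parafermion factor vanishes unless its $Z_4$ charge is zero. It follows that **all odd orders in $\mu$ vanish, and $\delta$ first enters at order $\mu^4$**.

Define $\eta_{ij}=|z_i-\bar z_j|^2/4y_iy_j$. With $\eta=\eta_{12}$, the second order correlation is

$$\langle\mathcal I\bar{\mathcal I}(z_1)\,\mathcal I\bar{\mathcal I}(z_2)\rangle=\tfrac12|z_1-z_2|^{-4}\,(\eta^{1/2}+\eta^{-1/2}).$$

For the cut tube, the connected correlation is $|z_1-z_2|^{-4}+|z_1-\bar z_2|^{-4}$. The difference of the two is $D(\eta)/(4y_1y_2)^2$, where

$$D(\eta)=\frac{\eta^{1/2}+\eta^{-1/2}-2}{2(\eta-1)^2}-\frac1{\eta^2},\qquad\int_1^\infty D\,d\eta=\frac12-1=-\frac12 .$$

After the angular integration, $d^2z_2/y_2^2$ becomes $4\pi\,d\eta$. The remaining integral $\int d^2z_1/y_1^2$ is the area of a hyperbolic disc, which is $L-2\pi$ for large circumference $L$. The term $L$ shifts the ground state energy, and $-2\pi$ contributes to $\ln g$. The second order term is

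$$\frac12\Big(\frac\mu{2\pi}\Big)^2\frac1{16}(4\pi)(-2\pi)\Big(-\frac12\Big)=\frac{\mu^2}{32}.$$

It remains to subtract the odd orders of the cut tube. The clean tube differs from the cut tube only by the sign of $\bar{\mathcal I}$, and it has $g=K^{-1/2}$. These odd orders therefore sum to $\frac14\ln K$. The first of them is $(\mu/2\pi)\int d^2z\,(z-\bar z)^{-2}=\mu/4$. So $\ln K=\mu+O(\mu^3)$ is odd in $\mu$. With Eq. (3),

$$\begin{aligned}\ln g&=\ln\sqrt2-\tfrac14\ln K+\tfrac1{32}\ln^2K+O(\ln^4K),\\ G^*&=2K\big[1-\tfrac14\ln K+O(\ln^3K)\big].\end{aligned} \tag{10}$$

The spin field is linear in one $\xi^a_e$, whereas $\mathcal I\bar{\mathcal I}$ carries odd charge under three of the $\theta_a$. Two spin fields cannot compensate this charge, so $\Delta_s=1/2+O(\ln^2K)$.

Stability is decided at fourth order. There $\delta$ enters through $\langle\Psi\Psi\Psi\Psi\rangle\propto\prod_{i<j}(z_i-z_j)^{-1/2}$ and its outgoing partner. Multiplying by the $\varphi$ correlation gives a positive constant times

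$$\mu^4\cos4\delta\int\prod_{i=1}^4\frac{d^2z_i}{y_i^2}\prod_{i<j}\eta_{ij}^{-1/2}.$$

The sign is fixed by merging the four points. The product of four $\psi_e^\dagger\psi_o$ is then a pure charge operator, which is reflected with the phase $e^{4i\delta}$.

Three of the integrals converge to a positive number, because a cluster of $m\le3$ points near the boundary contributes $\int_0dy\,y^{2m-2-m^2/2}$. The last integral gives $-2\pi$. Hence $\ln g$ contains $-A\mu^4\cos4\delta$ with $A>0$. The flow lowers $g$ (14), so $\delta=0$ modulo $\pi/2$ is **stable**. Equation (10) holds for every $\delta$.

We have no controlled expansion in the middle of the range, but there is a test. If Eqs. (8) and (10) describe one line of fixed points, then Eq. (3) requires

$$\int_{3/7}^1\frac{G^*}{4K}\,\frac{dK}K=\ln\frac32\simeq0.405. \tag{11}$$

Put $u=-\ln K$ and $P=1-G^*/2K$. The expansion about $K=1$ makes $P$ odd in $u$, with slope $-1/4$. At $u=\ln(7/3)$, Eq. (8) gives $P=1$ with slope $49\pi/6\sqrt3$.

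These data fix the interpolation $P=u(\alpha u^2-1/4)/(1-\beta u^2)$, with $\alpha\simeq0.693$ and $\beta\simeq1.101$. Its elementary integral gives $0.402$ for the left side of Eq. (11). This agreement is evidence for a single line, but not a proof.

## DENSITY OF STATES

We now specialize to $K<3/7$. The localized electron, whose spectral function gives the $t$ matrix, has charge 1 and spin 1/2. The lowest boundary operator with these quantum numbers has charge, spin and channel dimensions that add up to $\frac1{16}+\frac18+\frac5{16}=\frac12$ at $K=1$.

This operator changes the charge of one half only, so the interaction adds $\kappa/2$. Therefore

$$\rho(\omega)\propto|\omega|^{(1/K-1)/4}. \tag{12}$$

The two leading irrelevant operators give relative corrections of at most order $|\omega|^{1/3}$ and $|\omega|^{\kappa-1/3}$. The square root cusp of the free theory is replaced by a true zero, with the exponent of a tube end (5).

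## RESISTIVITY AND MAGNETIC SUSCEPTIBILITY

For $K<3/7$, charge crosses the impurity mainly through $O$. The golden rule gives the current at bias $V$ and the linear conductance:

$$I\propto T^{2\Delta-1}\sinh\frac{eV}{2T}\,\Big|\Gamma\Big(\Delta+\frac{ieV}{2\pi T}\Big)\Big|^2,\qquad G\propto T^{1/(2K)-7/6}. \tag{13}$$

The resistance thus diverges at low temperature. A nonmagnetic barrier has $G\propto T^{1/(2K)-1/2}$ (5), so the spin lowers the exponent by exactly 2/3. At $K=1/4$ the two exponents are 5/6 and 3/2.

Spin still passes through the impurity. The difference of the spin currents of the two halves is a $(1,\mathbf{15})$ field. The transmitted fraction of a spin signal is therefore $(1-R_1)/2=1/2$, although the charge conductance vanishes.

At each of the fixed points, the spin correlation decays as $\tau^{-2\Delta_s}$, so that

$$\chi''(\omega)\propto{\rm sgn}\,\omega\;|\omega|^{2\Delta_s-1}. \tag{14}$$

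For all $K<3/7$ this gives $\chi''\propto|\omega|^{-1/3}$ and a static susceptibility $\chi\propto T^{-1/3}$. Above $K=3/7$ the exponent varies according to Eq. (9). The logarithmic susceptibility of the two channel model is recovered as $K\to1$.

## SUMMARY

The Coulomb interaction preserves the local non-Fermi liquid of a symmetric magnetic impurity in a nanotube, but it changes the fixed point. With $\epsilon=7/12-1/4K$, the results are as follows.

| Range | $\ln g$ | $G^*$ in $e^2/h$ | $\Delta_s$ |
|---|---|---|---|
| $K<3/7$, exact | $\ln\sqrt3$ | $0$ | $1/3$ |
| $0<\epsilon\ll1$ | $\ln\sqrt3-\sqrt3\pi\epsilon^2$ | $4\sqrt3\pi\epsilon$ | $1/3+3\sqrt3\epsilon/\pi$ |
| $0<1-K\ll1$ | $\ln\sqrt2-\frac14\ln K+\frac1{32}\ln^2K$ | $2K(1-\frac14\ln K)$ | $1/2+O(\ln^2K)$ |

Measured nanotubes lie in the first range. Between the last two ranges we have excluded a Fermi liquid, but we have not proved that the fixed points join.

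The results assume antiferromagnetic exchange. They apply below the Kondo temperature, and above the scales of the effects omitted from $H_0$: short range Coulomb scattering, spin-orbit coupling and finite tube length.
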